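\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,array}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corollaryC}{Corollary C}
\newcommand{\D}{\mathsf D}
\newcommand{\DD}{\mathsf D^{*}}
\newcommand{\dd}{\mathsf d^{*}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ind}{\mathbf 1}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\numberwithin{equation}{section}

\title{Missing subsums under doubling\\and Davenport constants in rank three}
\author{Claude}
\date{Autonomous unpublished manuscript}

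\begin{document}
\maketitle

\begin{abstract}
The Davenport constant of $C_{n_1}\oplus C_{n_2}\oplus C_{n_3}$, where
$1<n_1\mid n_2\mid n_3$, is conjectured to be $n_1+n_2+n_3-2$. We prove
this for $n_1\in\{3,4,6\}$ and arbitrary $n_2,n_3$. We also prove it when
$n_i=6p^{a_i}$ for a prime $p$. In particular $\D(C_{30}^3)=88$, which was
the smallest open case of $\D(C_n^3)=3n-2$. A third family allows $n_1$ to
be any prime power times $1,2,3,4$ or $6$, provided that a fixed power of
that prime divides $n_2/n_1$. The main step shows that van Emde Boas's coset
property for missing subsums survives a doubling of the invariant factors
of any $p$-group of rank at most three and of any group of rank at most
two. It rests on one quadratic identity on nine terms, and it also gives
$\D(C_{20}^3)=58$ without a computer.
\end{abstract}

\section{Introduction}

A sequence over a finite abelian group $G$ is \emph{zero-sum free} if none
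of its nonempty subsequences sums to zero. The \emph{Davenport constant}
$\D(G)$ exceeds by one the greatest length of such a sequence. For
$G\simeq C_{n_1}\oplus\cdots\oplus C_{n_r}$ with $n_1\mid\cdots\mid n_r$, put
\[
\dd(G)=\sum_{i=1}^r(n_i-1),\qquad \DD(G)=\dd(G)+1 .
\]
Repeating the elements of a basis shows that $\D(G)\ge\DD(G)$. This bound
is exact for $p$-groups and in rank at most two \cite{Olson}. It is not
always exact in rank four \cite{GS}, nor for $C_n^r$ when $r$ is large
\cite{GGWZ}. The remaining rank is the subject of the long-standing
conjecture
\begin{equation}\label{eq:conj}
\D(C_{n_1}\oplus C_{n_2}\oplus C_{n_3})=n_1+n_2+n_3-2
\qquad(1<n_1\mid n_2\mid n_3).
\end{equation}
Pop, Rad and \c{T}urca\c{s} \cite{PRT} recently proved \eqref{eq:conj} for
$n_i=mp^{a_i}$ with $m\le4$. Their method needs a subgroup that is a
$p$-group, and for $C_n^3$ it reaches no exponent with three prime
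divisors. We go beyond both restrictions.

\paragraph{Dilations.}
Write a group of rank at most three as
$K=C_{k_1}\oplus C_{k_2}\oplus C_{k_3}$ with $1\le k_1\mid k_2\mid k_3$, and
define its \emph{dilation} by $m$ as
\[
K^{(m)}=C_{mk_1}\oplus C_{mk_2}\oplus C_{mk_3}.
\]
We identify $K$ with the subgroup $mK^{(m)}$ and call it the \emph{kernel}.
The quotient is $C_m^3$, and
\[
\dd(K^{(m)})=m\,\dd(K)+3(m-1),\qquad (K^{(m)})^{(m')}=K^{(mm')}.
\]
A group of rank three with smallest invariant factor $m$ is the dilation by
$m$ of a group of rank at most two. The conjecture therefore says that
dilation preserves Olson's formula in rank two.

\paragraph{Missing sets.}
The \emph{missing set} of a zero-sum free sequence $R$ over $K$ is
\[
X(R)=\{\,y\in K: Ry\text{ is zero-sum free}\,\}.
\]
Thus $y\in X(R)$ means that $-y$ is not a subsum of $R$, where the empty
subsum is allowed. We say that $K$ has the \emph{coset property} if
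$\D(K)=\DD(K)$ and, for every zero-sum free $R$ of length $\dd(K)-1$, the set
$X(R)$ lies in a coset that does not contain zero. In terms of the invariant
$\nu$ of van Emde Boas \cite{vEB}, the second condition reads
$\nu(K)=\dd(K)-1$. It pays for one dilation by two or three.

\begin{theoremA}[Transfer principle]
Let $K$ have rank at most three and the coset property. Then
$\D(K^{(m)})=\DD(K^{(m)})$ for $m=2$ and $m=3$.
\end{theoremA}

\paragraph{Doubling.}
To apply Theorem A a second time, one needs the coset property for a group
that is itself a dilation. This is our main result. By Alon and Dubiner
\cite{AD}, there is a constant $c_0$ such that any $c_0n$ terms over $C_n^3$
contain a nonempty zero sum of at most $n$ terms. Fix an integer $e_0$ with
$2^{e_0-2}\ge c_0$.

\begin{theoremB}
Suppose that $K=C_{k_1}\oplus C_{k_2}\oplus C_{k_3}$ satisfies one of the
following conditions.
\begin{enumerate}
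\item[(i)] $K$ has rank at most two.
\item[(ii)] $K$ is a $p$-group.
\item[(iii)] $k_1$ is a power of a prime $p$, and $p^{e_0}$ divides $k_2/k_1$.
\end{enumerate}
Then both $K$ and $K^{(2)}$ have the coset property.
\end{theoremB}

The assertion for $K$ itself is known in cases (i) and (ii). The assertion
for $K^{(2)}$ is what gives access to $K^{(4)}$ and $K^{(6)}$.

\begin{corollaryC}
Let $m\in\{1,2,3,4,6\}$, let $p$ be a prime, and let
$1<n_1\mid n_2\mid n_3$. Equality \eqref{eq:conj} holds in each of the
following cases.
\begin{enumerate}
\item[(a)] $n_1=m$, with $n_2$ and $n_3$ arbitrary.
\item[(b)] $n_i=mp^{a_i}$ for $i=1,2,3$.
\item[(c)] $n_1=mp^j$ for some $j\ge0$, and $p^{e_0}$ divides $n_2/n_1$.
\end{enumerate}
In particular $\D(C_{6p^a}^3)=18p^a-2$ for every prime power $p^a$, and
$\D(C_n^3)=3n-2$ for all $n\le34$.
\end{corollaryC}

\paragraph{Earlier work and our contribution.}
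The use of $\nu$ for doubling is due to van Emde Boas, and the case $m=2$ of
Theorem A is his \cite{vEB}. He and Kruyswijk also proved a tripling theorem,
which requires a coset of index two \cite{vEBK}; see \cite[Section~4]{Schmid11}.
We remove that requirement by means of the ternary lemmas of \cite{PRT}.

Part (a) was known for $n_1=2$, through \cite{vEB,Gao} and the solution of
the inverse problem in rank two. For $n_1\in\{3,4,6\}$, special cases were
known. They include $n_2=n_1$ \cite{BS,Schmid11}, the groups
$C_3\oplus C_{3n}^2$ with $\gcd(n,6)=1$ \cite{BHS}, and the groups reached by
the tripling theorem. Part (b) with $m\le4$ is \cite[Corollary~C]{PRT}. The
case $m=4$ is obtained there from an enumeration of more than $10^5$ orbits,
and our proof of it uses no computation. Gao, Geroldinger, Wang and Zeng
\cite{GGWZ} proved $\D(C_n^r)=r(n-1)+1$ for fixed $r$ and all sufficiently
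large $n$. Their threshold is not explicit, and their theorem concerns only
groups with equal invariant factors.

Gao \cite{Gao} conjectured that every nontrivial $G$ satisfies
$\nu(G)=\D(G)-2$. This holds for $p$-groups and in rank at most two (see
\cite{GGZ,GY}), but not in general \cite{GWY}. For $C_2^2\oplus C_{2n}$ it was
announced by Schmid \cite{Schmid11} and proved by Geroldinger and Yang
\cite{GY}. Theorem B proves it for every group of rank three with $n_1=2$.

The language of integral incidence identities and separators, and the
six-term Fano identity in the form used here, come from \cite{PRT}. The new
ingredients are the nine-term identity of Lemma~\ref{lem:nine}, its use in
Section~\ref{sec:doubling}, and the treatment of kernels that are not
$p$-groups in Section~\ref{sec:kernels}.

\paragraph{Scope.}
We do not prove \eqref{eq:conj} in full. The smallest value of $n_1$ left
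open is $5$, and the smallest exponent left open for $C_n^3$ is $35$. Our
doubling step uses information on sequences two terms short of the maximal
length, and it returns information on sequences one term short. It
therefore cannot simply be iterated.

\paragraph{Organisation.}
Section~\ref{sec:identities} introduces separators and the two identities.
Theorem A is proved in Section~\ref{sec:transfer}.
Section~\ref{sec:doubling} reduces the coset property of $K^{(2)}$ to the
absence of one configuration, and Section~\ref{sec:kernels} excludes that
configuration for the three classes of kernels. The main results are
assembled in Section~\ref{sec:davenport}, and Section~\ref{sec:dependencies}
lists the outside inputs.

\section{Separators and a nine-term identity}\label{sec:identities}

Sequences are indexed by positions, and $\sigma(E)$ denotes the sum of the
terms in a set $E$ of positions. Given a subgroup $H$, a \emph{block} is a
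nonempty set of positions whose sum lies in $H$. We shall often use the
following three facts.
\begin{enumerate}
\item[(M1)] A zero-sum free sequence over $H$ of length $\D(H)-1$ has empty
missing set in $H$.
\item[(M2)] Let $T$ be zero-sum free. Let $R$ be the sequence of sums of some
disjoint blocks of $T$, and let $L$ consist of the other terms of $T$. Then
$R$ is zero-sum free. Every block of $L$, and every block of $Ly$ with
$y\in X(T)$, has its sum in $X(R)\subseteq H$.
\item[(M3)] If $y\in X(T)$, then $y'=-\sigma(T)-y$ also lies in $X(T)$,
because $Tyy'$ is a minimal zero-sum sequence.
\end{enumerate}
A set lies in a coset not containing zero exactly when some homomorphism
$\psi$ takes a constant value $c\ne0$ on it. Such a set admits no relation
$\sum c_iy_i=0$ with integers $c_i$ of sum one.

A map $F$ from an abelian group to $\F_p$ has \emph{degree at most $t$} if it
is annihilated by any $t+1$ difference operators $F\mapsto F(\cdot+g)-F$.
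On $\Z^N$, these are the reductions of the integer-valued polynomials of
degree at most $t$. A \emph{separator} for $R$ is a map $F$ with $F(0)\ne0$
that vanishes on $X(R)$. A separator of degree at most one places $X(R)$ in a
coset not containing zero.

Let $q$ be a power of $p$. By Lucas's theorem, $\binom yi$ modulo $p$ depends
only on $y$ modulo $q$ when $i<q$. Moreover,
\begin{equation}\label{eq:lucas}
\binom{y-1}{q-1}\equiv[\,q\mid y\,],\qquad \binom{qu}{q}\equiv u\pmod p,
\end{equation}
where $[\,\cdot\,]$ is $1$ or $0$ according as the statement is true or
false. Hence the indicator of zero in a $p$-group $Q$ has degree at most
$\dd(Q)$. The next lemma is a form of Olson's argument.

\begin{lemma}\label{lem:difference}
In the situation of {\rm(M2)}, let $F_0$ be a map of degree at most $N$ that
vanishes outside $H$ and on $X(R)$, and satisfies $F_0(0)\ne0$. Then
$|L|\le N$, and $T$ has a separator of degree at most $N-|L|$.
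\end{lemma}

\begin{proof}
Put $F(y)=\sum_{E\subseteq L}(-1)^{|E|}F_0(y+\sigma(E))$. Up to sign this is
an $|L|$-fold difference of $F_0$, so it has degree at most $N-|L|$ and is zero
if $|L|>N$. By (M2), every summand vanishes when $y\in X(T)$. When $y=0$, only
the summand with $E=\varnothing$ survives.
\end{proof}

Now let $G=K^{(2)}$. The \emph{class} of an element is its image in
$G/K=\F_2^3$, and blocks are taken with respect to $K$. Suppose that six
terms have distinct nonzero classes, and let $x$ be the nonzero class they
omit. Choose $v_1,v_2,v_3$ with $v_1+v_2+v_3=0$ that represent the nonzero
cosets of $\langle x\rangle$. The six terms then form three pairs
$\{g_k^0,g_k^1\}$, where $g_k^0$ has class $v_k$ and $g_k^1$ has class $v_k+x$.

For $\pi\in\F_2^3$, let $\E_\pi$ be the family of subsets that contain an
even number of the terms $g_1^1,g_2^1,g_3^1$ and meet the $k$th pair in a set
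of parity $\pi_k$, for each $k$. This family has four members, and each has
class $\sum\pi_kv_k$. Put $\bar\pi=\pi+(1,1,1)$.

The subsets of class zero are the members of $\E_{000}$ and $\E_{111}$. The
family $\E_{111}$ consists of four triples, which we call \emph{lines}. The
family $\E_{000}$ consists of the empty set and $Q_1,Q_2,Q_3$, where $Q_k$ is
the complement of the $k$th pair. Every term lies in two lines and in two of
the $Q_k$. This gives the \emph{Fano identity}
\begin{equation}\label{eq:fano}
\sum_{\Lambda\text{ a line}}\ind_\Lambda-\sum_{k=1}^3\ind_{Q_k}=0,
\end{equation}
whose coefficients have sum one. So the sums of these seven blocks never lie
in a coset that avoids zero.

Adjoin three more terms $y_1,y_2,y_3$, of classes $v_1,v_2,v_3$. We call the
result a \emph{nine-term configuration}. Let $\epsilon_k$ be the $k$th unit
vector of $\F_2^3$. The blocks that contain $y_k$ and no other $y_i$ are the
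eight sets $\{y_k\}\cup E$ with
$E\in\E_{\epsilon_k}\cup\E_{\bar\epsilon_k}$. Together with the seven blocks
above, they form the $31$ \emph{distinguished blocks}. Their incidence vectors
lie in the lattice $\LL\subset\Z^9$ of integer combinations of the nine terms
with sum in $K$.

\begin{lemma}[Nine-term identity]\label{lem:nine}
There are signs $c_B=\pm1$, indexed by the distinguished blocks, such that
\[
P(0)=\sum_B c_BP(\ind_B)
\]
for every rational polynomial $P$ of degree at most two in nine variables.
The same equality holds for every map $P:\LL\to\F_p$ of degree at most two.
\end{lemma}

\begin{proof}
Let $P_2$ be the homogeneous quadratic part of $P$, and let $w$ be half the
incidence vector of the six terms $g_k^0,g_k^1$. Put
$u_k^0=\ind_{g_k^1}+\ind_{g_k^0}$ and $u_k^1=\ind_{g_k^1}-\ind_{g_k^0}$. For
$E\in\E_\pi$ we have
\[
\ind_E=w+\tfrac12\sum_{k=1}^3 s_k\,u_k^{\pi_k},
\]
where $s_k=1$ if $g_k^1\in E$ and $s_k=-1$ otherwise. As $E$ runs through
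$\E_\pi$, each $s_k$ sums to zero, and so does each product $s_is_k$ with
$i\ne k$. Therefore, for every vector $z$,
\[
S_\pi(z):=\sum_{E\in\E_\pi}P(z+\ind_E)=4P(z+w)+\sum_{k=1}^3P_2(u_k^{\pi_k}).
\]
Writing $b_k=P_2(u_k^0)-P_2(u_k^1)$, we obtain
\[
S_\pi(z)-S_{\bar\pi}(z)=\sum_{k=1}^3(-1)^{\pi_k}b_k,
\]
which does not depend on $z$. For $\pi=0$ the right side is $b_1+b_2+b_3$. The
three values for $\pi=\epsilon_1,\epsilon_2,\epsilon_3$ also add up to
$b_1+b_2+b_3$. Hence
\[
S_{000}(0)-S_{111}(0)
=\sum_{k=1}^3\bigl(S_{\epsilon_k}(\ind_{y_k})-S_{\bar\epsilon_k}(\ind_{y_k})\bigr).
\]
In this equation $P(0)$ and each $P(\ind_B)$ occur exactly once, which proves
the first claim. For the second, choose a basis of $\LL$ and lift the map to a
rational polynomial of degree at most two that is integer-valued on $\LL$.
\end{proof}

We say that $K$ \emph{excludes the configuration} if there is no zero-sum free
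sequence $R$ over $K$ of length $\dd(K)-2$ for which $X(R)$ contains the sums
of all distinguished blocks of a nine-term configuration in $K^{(2)}$.
Composing a separator with the sum map $\LL\to K$ gives the following
consequence of Lemma~\ref{lem:nine}.

\begin{lemma}\label{lem:quadratic}
If $R$ has a separator of degree at most two over some $\F_p$, then $X(R)$
does not contain the sums of all distinguished blocks of a nine-term
configuration.\qed
\end{lemma}

\section{The transfer principle}\label{sec:transfer}

Throughout this section $K$ has the coset property, and $d=\dd(K)$. We prove
the doubling statement in a slightly stronger form, which is needed in
Section~\ref{sec:doubling}.

\begin{lemma}\label{lem:double}
Let $S$ be a zero-sum free sequence over $K^{(2)}$ with exactly $z$ terms in
$K$. Then $|S|+z\le2d+3$.
\end{lemma}

\begin{proof}
Take each term in $K$ as a block, and pair off terms of equal class for as long
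as possible. Let $R$ be the sequence of block sums. The remaining terms $L$ have
distinct nonzero classes, so $|L|\le7$, and $|S|+z=2|R|+|L|$. Suppose that this
number is at least $2d+4$.

Since $|R|\le d$, we have $|L|\ge4$. Then $L$ contains a block, so
$|R|\le d-1$ by (M1) and (M2). It follows that $|R|=d-1$ and $|L|\ge6$. The
seven blocks in \eqref{eq:fano} now have their sums in $X(R)$, contrary to the
coset property.
\end{proof}

For tripling we quote three facts. A sequence over $C_3^3$ is
\emph{short-zero-free} if it has no nonempty zero sum of at most three terms.
Its multiplicities are then at most two.

\begin{lemma}[{\cite[Lemmas~5.1 and~5.2]{PRT}}]\label{lem:ternary}
The following hold over $C_3^3$.
\begin{enumerate}
\item For any ten terms there are integers $c_E$, indexed by the nonempty
zero-sum sets of positions, with $\sum c_E=1$ and $\sum c_E\ind_E=0$.
\item A short-zero-free sequence has at most eight distinct terms. If it has
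eight, then these eight elements sum to zero.
\item A short-zero-free sequence of thirteen terms has a zero-sum subsequence
of at least eleven terms.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~A]
The case $m=2$ follows from Lemma~\ref{lem:double}, since
$\dd(K^{(2)})=2d+3$. Let $m=3$. By Olson's theorem we may assume $d\ge1$.

If the assertion fails, there is a zero-sum free sequence of length $3d+7$ over
$K^{(3)}$. Adjoining the negative of its sum gives a minimal zero-sum sequence
$B$ of length $3d+8$. By minimality, $B$ cannot be partitioned into more than
$\D(K)=d+1$ blocks.

We claim that $B$ has $d-1$ disjoint blocks of size at most three. Suppose that
the successive removal of such blocks stops after $i\le d-2$ steps. The image
$B'$ of the remainder in $C_3^3$ is short-zero-free, has sum zero, and has at
least $3d+8-3i$ terms. By Lemma~\ref{lem:ternary}(2), $|B'|\le16$. Hence
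$i=d-2$ and $|B'|\in\{14,15,16\}$.
\begin{itemize}
\item If $|B'|=14$, apply Lemma~\ref{lem:ternary}(3) to thirteen of its terms.
The complement in $B'$ of the resulting zero sum is a nonempty zero sum of at
most three terms, which is impossible.
\item If $|B'|=15$, then $B'$ consists of two copies of an eight-element set of
sum zero, with one nonzero term deleted. Its sum is therefore not zero.
\item If $|B'|=16$, then $B'$ consists of two copies of such a set. Each copy
splits into two zero sums, because $\D(C_3^3)=7$. This partitions $B$ into
$d+2$ blocks.
\end{itemize}
All three cases are contradictory, and the claim follows.

Let $R$ be the sequence of sums of the $d-1$ blocks. At least eleven terms of
$B$ remain, and we choose ten of them. These ten terms and the $d-1$ blocks
form a proper subsequence of $B$, which is zero-sum free. By (M2), every block
$E$ among the ten terms has $\sigma(E)\in X(R)$. Lemma~\ref{lem:ternary}(1)
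gives $\sum c_E\sigma(E)=0$ with $\sum c_E=1$, contrary to the coset property.
\end{proof}

\section{The coset property under doubling}\label{sec:doubling}

\begin{proposition}\label{prop:doubling}
If $K$ has the coset property and excludes the configuration, then $K^{(2)}$
has the coset property.
\end{proposition}

\begin{proof}
Put $G=K^{(2)}$ and $d=\dd(K)$. We have $\D(G)=\DD(G)$ by Theorem A. Let $T$ be
zero-sum free over $G$, of length $2d+2$, with $X(T)\ne\varnothing$. Apply
Lemma~\ref{lem:double} to $Ty$ for $y\in X(T)$. It shows that neither $T$ nor
$X(T)$ contains an element of class zero.

Pair off the terms of $T$ within their classes. Let $R$ be the sequence of pair
sums and $L$ the remainder. The classes in $L$ are distinct and nonzero,
$|L|$ is even, and
\[
|R|=d+1-|L|/2 .
\]
Since $|R|\le d$, there are three cases.

\smallskip
\emph{Case 1: $|L|=2$.} Here $X(R)$ is empty, so $Ly$ has no block for
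$y\in X(T)$. The class of $y$ therefore lies outside the plane spanned by the
classes of $L$. Thus $X(T)$ lies in the nontrivial coset of a subgroup of index
two.

\smallskip
\emph{Case 2: $|L|=4$.} Here $|R|=d-1$, so some homomorphism $\psi$ on $K$ takes
a constant value $c\ne0$ on $X(R)$. The four classes span $\F_2^3$. Their unique
linear relation involves either all four of them or exactly three.

Suppose first that $L$ is itself a block. Given $y\in X(T)$, choose
$E\subseteq L$ with $y+\sigma(E)\in K$. Then $y+\sigma(L\setminus E)\in K$ as
well, and (M2) gives
\[
\psi(2y)=\psi\bigl(y+\sigma(E)\bigr)+\psi\bigl(y+\sigma(L\setminus E)\bigr)
-\psi\bigl(\sigma(L)\bigr)=c .
\]
So the homomorphism $y\mapsto\psi(2y)$ on $G$ is constant and nonzero on $X(T)$.

Suppose next that $L=g_1g_2g_3g_4$ and $\lambda=g_1+g_2+g_3\in K$. Then
$\psi(\lambda)=c$, and $g_1,g_2,g_3$ represent the three nonzero elements of
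$W=G/(K+\langle g_4\rangle)\simeq\F_2^2$. Let $y\in X(T)$.
\begin{itemize}
\item If $y$ has image zero in $W$, then $z\in K$ for some $z\in\{y,y+g_4\}$.
Both $z$ and $z+\lambda$ lie in $X(R)$, which gives $c=2c$. This is impossible.
\item If $y$ has the same image as $g_i$, where $i\le3$, then $z+g_i\in K$ for
some $z\in\{y,y+g_4\}$. Both $z+g_i$ and $z+\lambda-g_i$ lie in $X(R)$, and
hence $\psi(2g_i)=c$.
\end{itemize}
The second alternative cannot occur for all of $i=1,2,3$, since that would give
$3c=\psi(2\lambda)=2c$. So the image of $X(T)$ in $W$ consists of at most two
nonzero elements. Some linear form on $W$ equals $1$ on both.

\smallskip
\emph{Case 3: $|L|=6$.} Here $|R|=d-2$. Use the notation $x,v_1,v_2,v_3$ of
Section~\ref{sec:identities} for the six terms of $L$. The class of
$\sigma(T)$ is $x$, so by (M3) the set of classes met by $X(T)$ is invariant
under adding $x$. It does not contain $0$, and hence it does not contain $x$.

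If it met all three nonzero cosets of $\langle x\rangle$, we could choose
$y_k\in X(T)$ of class $v_k$ for $k=1,2,3$. Every distinguished block of the
resulting configuration lies in one of the sequences $Ly_k$. Its sum would lie
in $X(R)$ by (M2), contrary to the hypothesis on $K$. So the image of $X(T)$ in
$\F_2^3/\langle x\rangle$ consists of at most two nonzero elements, and again
some linear form equals $1$ on it.
\end{proof}

\section{The three classes of kernels}\label{sec:kernels}

\subsection{The case of $p$-groups}

\begin{proposition}\label{prop:pgroup}
Every $p$-group of rank at most three has the coset property and excludes the
configuration.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:difference} with $H=0$, no blocks, and $F_0$ the indicator
of zero. A zero-sum free sequence $T$ then has length at most $\dd(K)$, and it
has a separator of degree at most $\dd(K)-|T|$. Take $|T|=\dd(K)-1$ for the coset
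property. Take $|T|=\dd(K)-2$ and use Lemma~\ref{lem:quadratic} for the
configuration.
\end{proof}

\subsection{The case of rank at most two}

Let $K=C_a\oplus C_{ab}$ with $a,b\ge1$. These groups have the coset property
\cite[Theorem~3.4.11]{GGZ}; see also \cite[Section~1]{GY}. To exclude the
configuration we use the solution of the inverse problem, due to Reiher
\cite{Reiher}, to Gao, Geroldinger and Grynkiewicz \cite{GGG}, and to Schmid
\cite{Schmid10}. It is presented in \cite[Chapter~4]{GGZ}.

\begin{theorem}\label{thm:inverse}
Let $U$ be a minimal zero-sum sequence of length $\D(K)$ over $K$. If $a=1$, all
terms of $U$ are equal. If $a\ge2$, then $U$ has one of the following forms.
\begin{enumerate}
\item[\rm I.] $U=f^{\,h-1}W$, where $(f,g)$ is a basis of $K$ with orders $h$ and
$h'$, $\{h,h'\}=\{a,ab\}$, and $W$ consists of $h'$ terms from
$g+\langle f\rangle$.
\item[\rm II.] $U=g_1^{\,sa-1}\prod_{i=1}^{(b+1-s)a}(g_2-x_ig_1)$, where
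$g_1,g_2$ generate $K$, the order of $g_2$ is $ab$, $1\le s\le b$, the $x_i$ are
nonnegative integers with sum $a-1$, and $s=1$ or $ag_1=ag_2$.
\end{enumerate}
\end{theorem}

For $a=2$ and $b\ge2$ the list takes a simpler form \cite[Lemma~4.1]{GY}. There is
a basis $(f,e)$ of $K$, with orders $2$ and $2b$, such that either
\begin{equation}\label{eq:atwo}
U=e^{2b-1}gg'\quad\text{or}\quad U=f\,e^v(e+f)^{2b-v},
\end{equation}
where $g,g'\notin\langle e\rangle$, $g+g'=e$, and $3\le v\le2b-3$.

\begin{lemma}\label{lem:ranktwo}
Suppose that $a$ is divisible by a power $q\ge3$ of a prime $p$. Let $U=RY$ be a
minimal zero-sum sequence of length $\D(K)$, with $|Y|=t+1$ and $t\in\{1,2\}$.
Suppose that no element occurs three times in $Y$. Then $R$ has a separator over
$\F_p$ of degree at most $t$.
\end{lemma}

\begin{proof}
We treat the two forms in turn.

\smallskip
\emph{Form {\rm I}.} Let $\varphi:K\to\Z/h'\Z$ be the $g$-coordinate. Let
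$r\le2$ be the number of copies of $f$ in $Y$, and let $W'$ be the part of $W$
that lies in $R$.

If $r=0$, the copies of $f$ in $R$ represent all of $\langle f\rangle$, and
$|W'|=h'-1-t$. Thus $X(R)=\varphi^{-1}(\{1,\dots,t\})$, and
$\binom{\varphi-1}{t}$ is a separator.

Suppose that $r\ge1$ and $|W'|\ge h'-1$. Take blocks with respect to $H=qK$.
Since $r\le q-1$, the copies of $f$ contain $h/q-1$ disjoint blocks of size $q$.
Repeated use of the Erd\H{o}s--Ginzburg--Ziv theorem \cite{EGZ}, applied to the
$f$-coordinates modulo $q$, gives $h'/q-1$ disjoint blocks of size $q$ in $W'$.
We now have $\D(H)-1$ blocks, and $2q-2-t$ terms of $R$ remain. The indicator of
$H$ has degree at most $2q-2$. By (M1) and Lemma~\ref{lem:difference}, $R$ has a
separator of degree at most $t$.

The remaining possibility is $t=2$, $R=f^{\,h-2}W'$ and $|W'|=h'-2$. Let
$y\in X(R)$ with $\varphi(y)\ne1$, and choose $j\in\{0,\dots,h'-2\}$ with
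$j\equiv-\varphi(y)$. The only element of $\langle f\rangle$ that is not a subsum
of $f^{\,h-2}$ is $-f$. Hence
\begin{equation}\label{eq:level}
y+\sigma(A)=f\qquad\text{for every $j$-term subsequence $A$ of $W'$.}
\end{equation}
Fix a term $w$ of $W'$, and let $\xi$ be the $f$-coordinate in the basis $(f,w)$
of $K/qK$. If all terms of $W'$ equal $w$, then \eqref{eq:level} gives
$\xi(y)=1$, so $(1-\varphi)(1-\xi)$ is a separator. Otherwise \eqref{eq:level}
forces $j=0$ or $j=h'-2$. Thus $y=f$ or $y=y_*:=f-\sigma(W')$, and
$\varphi(y_*)=2$. In this case
\[
(1-\varphi)(1-\xi)+\bigl(1-\xi(y_*)\bigr)\binom{\varphi}{2}
\]
is a separator.

\smallskip
\emph{Form {\rm II}.} The images of $g_1,g_2$ form a basis of
$K/aK\simeq C_a^2$, and $u=ag_2$ generates $aK\simeq C_b$. Let $a-\delta$ be the
number of positive $x_i$, so that $\delta\ge1$. Let $U_0$ consist of
$g_1^{\,a-1}$, the terms with $x_i>0$, and $\delta$ copies of $g_2$. The rest of
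$U$ splits into $b-1$ blocks of the form $g_1^{\,a}$ or $g_2^{\,a}$, each with sum
$u$. The image of $U_0$ in $C_a^2$ is a minimal zero-sum sequence of form I.

Suppose that $Y$ is a subsequence of $U_0$. Then $R$ contains the $b-1$ blocks,
whose subsums cover $aK$. So $X(R)$ maps into the missing set of the image of
$U_0Y^{-1}$. The first part of the proof gives a separator on $C_a^2$, and we
pull it back to $K$.

Suppose now that $Y$ is not a subsequence of $U_0$. Since $a-1\ge2$, it must
contain more than $\delta$ copies of $g_2$. Thus $\delta=1$, $s<b$, and $Y$
contains exactly two copies of $g_2$. Every positive $x_i$ equals $1$. Put
$g_3=g_2-g_1$. Then $R$ consists of $b-2$ blocks with sum $u$ and the sequence
\[
L=g_1^{\,a-1}g_2^{\,a-1}g_3^{\,a-1},
\]
from which one copy of $g_1$ or $g_3$ is deleted if $t=2$. The block sums
represent every element of $aK$ except $-u$. So for $y\in X(R)$, all subsequences
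$A$ of $L$ with $y+\sigma(A)\in aK$ satisfy $y+\sigma(A)=u$. Note that
$ag_1+ag_3=u\ne0$, and that from here on $g_1$ and $g_3$ play symmetric roles.

Write $y\equiv y_1g_1+y_3g_3$ modulo $aK$, and let $r_i\in\{0,\dots,a-1\}$ be
congruent to $-y_i$. For $0\le k\le a-1$, let $A_k$ consist of $k$ copies of
$g_2$ and, for $i=1,3$, of $(r_i-k)\bmod a$ copies of $g_i$. Then
$y+\sigma(A_k)\in aK$, and
\[
\sigma(A_k)=r_1g_1+r_3g_3+[k>r_1]\,ag_1+[k>r_3]\,ag_3 .
\]
This sum must be the same for all $k$ for which $A_k$ is a subsequence of $L$.
Both brackets are nondecreasing in $k$, and $ag_1+ag_3\ne0$. Hence $[k>r_i]$ is
constant on these $k$ whenever $ag_i\ne0$.

If $t=1$, every $k$ is available. We may assume $ag_3\ne0$. Then $r_3=a-1$, and
$1-y_3$ is a separator.

If $t=2$, we may assume that the deleted term is $g_1$. The only unavailable
value is $k\equiv r_1+1\pmod a$. If $ag_3=0$, then $ag_1\ne0$, which forces
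$r_1\in\{a-2,a-1\}$. So $\binom{y_1-1}{2}$ is a separator. If $ag_3\ne0$, then
$r_3=a-1$, or $(r_1,r_3)$ is $(a-1,0)$ or $(a-2,a-2)$. In other words $y_3=1$, or
$(y_1,y_3)$ is $(1,0)$ or $(2,2)$. So $(1-y_1)(1-y_3)-\binom{y_3}{2}$ is a
separator.
\end{proof}

\begin{proposition}\label{prop:ranktwo}
Every group of rank at most two excludes the configuration.
\end{proposition}

\begin{proof}
Suppose that $R$ is zero-sum free of length $\dd(K)-2$, and that $X=X(R)$
contains the sums of all distinguished blocks of a configuration. We identify
sets of positions with their incidence vectors. Put $A_k=\{y_k,g_k^0\}$. If
$\Lambda,\Lambda'$ are the two lines through a term $g$ of the $k$th pair, then
\begin{equation}\label{eq:twice}
\Lambda+\Lambda'-Q_k=2\cdot\ind_g .
\end{equation}
The eight distinguished blocks containing $y_k$ are therefore
\begin{equation}\label{eq:list}
A_k,\quad A_k+Q_k,\quad A_k+\Lambda^1,\quad A_k+Q_k-\Lambda^0,\quad
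A_k+Q_k+Q_i-\Lambda^0-\widetilde\Lambda^0 .
\end{equation}
Here $\Lambda^1$ is a line through $g_k^1$, the lines through $g_k^0$ are
$\Lambda^0$ and $\widetilde\Lambda^0$ in either order, and $i\ne k$.

Call two distinguished blocks $B,B'$ \emph{compatible} if they are disjoint and
their union is distinguished. Then $R\,\sigma(B)\,\sigma(B')$ is zero-sum free of
length $\dd(K)$. Adjoining the negative of its sum gives a minimal zero-sum
sequence $RY$ of length $\D(K)$, with $|Y|=3$. The pairs
\[
(A_k,\,Q_k),\qquad(A_k,\,\Lambda^1),\qquad(\Lambda^0,\,A_k+Q_k-\Lambda^0)
\]
are compatible. The first and the last have the same union, so they give the same
third term of $Y$. If every such $Y$ had three equal terms, all lines and all
$Q_k$ would have a common sum. By \eqref{eq:fano} this sum would be zero, which is
not in $X$. So we can fix a $Y$ whose terms are not all equal.

For $a=1$ this contradicts Theorem~\ref{thm:inverse}. If $a\ge3$, then $a$ is
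divisible by a prime power $q\ge3$, and Lemmas~\ref{lem:ranktwo}
and~\ref{lem:quadratic} give a contradiction. If $a=2$ and $b\le2$, we use
Proposition~\ref{prop:pgroup}.

Let $a=2$ and $b\ge3$. In the notation of \eqref{eq:atwo}, let
$\varphi:K\to\Z/2b\Z$ be the $e$-coordinate. Up to interchanging $g$ and $g'$,
the possibilities are as follows.
\begin{center}
\begin{tabular}{ll}
\toprule
$R$ & $X$\\
\midrule
$e^{2b-2}$ & $\{e\}\cup(f+\langle e\rangle)$\\
$e^{2b-3}g'$ & $\{e,\,2e,\,g,\,g+e\}$\\
$f\,e^i(e+f)^j$ with $i+j=2b-3$ & $\varphi^{-1}(\{1,2\})$\\
$e^i(e+f)^j$ with $i+j=2b-2$ and $i,j\ge1$ &
$\{f,\,e,\,e+f,\,z\}$ with $z\in\{2e,\,2e+f\}$\\
\bottomrule
\end{tabular}
\end{center}
In the first row, and in the last row with $z=2e+f$, the set $X$ is disjoint from
$2K$. The indicator of $2K$ is then a separator of degree two over $\F_2$. In the
third row, $\binom{\varphi-1}{2}$ is a separator over $\F_p$, where $p$ is a prime
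having a power $q\ge3$ that divides $2b$. Lemma~\ref{lem:quadratic} disposes of
these cases. We are left with
\[
X=\{e,\,2e,\,g,\,g+e\},\qquad g\notin\langle e\rangle ,
\]
which includes the last row with $z=2e$ on taking $g=f$.

Each line, each $Q_k$ and each $A_k$ is compatible with some block. So its sum $y$
satisfies $y+y'\in X$ for some $y'\in X$. As $e$ has order at least six, this rules
out $y=2e$. It also rules out $y=g+e$ unless $2g=0$. Indeed, $y'$ would have to be
$g$ or $g+e$, and $2g\in\langle2e\rangle$. If $2g\ne0$, the seven blocks of
\eqref{eq:fano} therefore have sums in $\{e,g\}$. Both elements are nonzero in
$K/2K$, so some homomorphism $K\to\F_2$ equals $1$ on both. This contradicts
\eqref{eq:fano}.

Finally let $2g=0$. Write $\varphi$ and $\theta$ for the coordinates in the basis
$(e,g)$ of $K$, and view them as homomorphisms on $\LL$. By \eqref{eq:twice}, the
four lines and the blocks $Q_k,A_k$ generate $\LL$. These are ten generators of a
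lattice of rank nine, so their relations are the multiples of \eqref{eq:fano}.

On each generator $\varphi$ equals $0$ or $1$, and we lift this value to the
integer $0$ or $1$. The left side of \eqref{eq:fano} then receives an integer value
between $-3$ and $4$. This value is divisible by $2b\ge6$, so it is zero. Thus
$\varphi$ lifts to a homomorphism $\widetilde\varphi:\LL\to\Z$. By \eqref{eq:list},
$\widetilde\varphi$ lies between $-2$ and $3$ on every distinguished block. It is
also congruent to $0$, $1$ or $2$ modulo $2b$ there, so it equals $0$, $1$ or $2$.
Consequently, on the distinguished blocks,
\[
(\widetilde\varphi,\theta)\in\{(0,1),\,(1,0),\,(1,1),\,(2,0)\}.
\]
The map $(1+\widetilde\varphi)(1+\theta)+\binom{\widetilde\varphi}{2}$ from $\LL$ to
$\F_2$ has degree at most two. It vanishes at these four points and equals $1$ at
the origin. This contradicts Lemma~\ref{lem:nine}.
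\end{proof}

\begin{remark}
The lifting in the last step cannot be replaced by a separator on $K$. For
$K=C_2\oplus C_6$ and $R=e^3(e+f)$, the missing set contains $f$, of order two, and
$2e$, of order three. A map $K\to\F_p$ of finite degree depends only on the
$p$-component, so $R$ has no separator of finite degree over any $\F_p$. This is
one reason why the transfer principle of \cite{PRT} does not apply directly to
kernels of rank two.
\end{remark}

\subsection{The mixed case}

\begin{proposition}\label{prop:mixed}
A group $K$ as in Theorem~{\rm B(iii)} has the coset property and excludes the
configuration.
\end{proposition}

\begin{proof}
We may assume $k_1\ge2$. Put $q=k_1p^{e_0-2}$, so that $q\ge c_0k_1$ and
$p^2q\mid k_2$. Let
\[
H=qK\simeq C_{k_2/q}\oplus C_{k_3/q},\qquad Q=K/H\simeq C_{k_1}\oplus C_q^2 .
\]
Then $\dd(K)=q\,\dd(H)+\dd(Q)$ and $\dd(Q)=2q+k_1-3$.

We first show that any $4q+k_1-5$ terms over $Q$ contain a nonempty zero sum of at
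most $q$ terms. Since
\[
4q+k_1-5\ge(3q/k_1-3)k_1+c_0k_1 ,
\]
we can remove $3q/k_1-2$ disjoint nonempty sets of at most $k_1$ terms, each with
sum in $k_1Q\simeq C_{q/k_1}^2$. Any $3n-2$ terms over $C_n^2$ contain a nonempty
zero sum of at most $n$ terms \cite{Olson,GGZ}. So at most $q/k_1$ of these sets
form the required zero sum.

Let $T$ be zero-sum free over $K$, of length $\dd(K)-c$ with $c\le2$. By the
preceding paragraph, $T$ has $\dd(H)-1$ disjoint blocks of size at most $q$. Indeed,
at least $\dd(Q)+2q-2=4q+k_1-5$ terms remain before the last block is removed. Let
$R$ be the sequence of block sums and $L$ the remainder. Then
\[
|L|\ge\dd(Q)+q-c .
\]
The sequence $R$ has a separator on $H$ of degree at most one over $\F_p$. If $X(R)$
is empty, take a constant. Otherwise $R$ extends by two terms to a minimal zero-sum
sequence of length $\D(H)$, and Lemma~\ref{lem:ranktwo} applies because $p^2$
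divides $k_2/q$.

Let $y_1,y_2,y_3$ be the coordinates on $K$. Then $H$ is defined by $y_1=0$,
$q\mid y_2$ and $q\mid y_3$, and after scaling the separator is
$1+\alpha y_2/q+\beta y_3/q$ with $\alpha,\beta\in\F_p$. By \eqref{eq:lucas}, its
extension by zero to $K$ is
\[
F_0=\binom{y_1-1}{k_1-1}\binom{y_2-1}{q-1}\binom{y_3-1}{q-1}
\left(1+\alpha\binom{y_2}{q}+\beta\binom{y_3}{q}\right),
\]
which has degree at most $\dd(Q)+q$. Lemma~\ref{lem:difference} shows that $c\ge0$
and that $T$ has a separator of degree at most $c$. The inequality $c\ge0$ says that
$\D(K)=\DD(K)$. The case $c=1$ gives the coset property, and the case $c=2$ excludes
the configuration by Lemma~\ref{lem:quadratic}.
\end{proof}

\section{Davenport constants}\label{sec:davenport}

\begin{proof}[Proof of Theorem~B]
In each of the three cases, $K$ has the coset property and excludes the
configuration. This is Proposition~\ref{prop:ranktwo} together with
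\cite[Theorem~3.4.11]{GGZ} in case (i), Proposition~\ref{prop:pgroup} in case (ii),
and Proposition~\ref{prop:mixed} in case (iii). Proposition~\ref{prop:doubling} gives
the coset property for $K^{(2)}$.
\end{proof}

\begin{proof}[Proof of Corollary~C]
The group in question is $K^{(m)}$ with $k_i=n_i/m$. In cases (a), (b) and (c), the
kernel $K$ satisfies (i), (ii) and (iii) of Theorem B, respectively. For $m=1$ the
assertion is part of the coset property. For $m=2$ and $m=3$, apply Theorem A to
$K$. For $m=4$ and $m=6$, apply Theorem A to $K^{(2)}$. Finally, every integer $n$
with $2\le n\le34$ has the form $mp^a$ with $m\in\{1,2,3,4,6\}$.
\end{proof}

For example, $C_5^3$ has the coset property and excludes the configuration, so
$C_{10}^3$ has the coset property. Doubling it gives $\D(C_{20}^3)=58$, and tripling
it gives
\[
\D(C_{30}^3)=88 .
\]
Starting instead from $C_{35}\oplus C_{385}$, which is not a $p$-group, we obtain
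$\D(C_6\oplus C_{210}\oplus C_{2310})=2524$.

\section{Dependencies}\label{sec:dependencies}

No new computation is used. The only computer-assisted statement we quote is
Lemma~\ref{lem:ternary}(1), which is proved and formally verified in \cite{PRT}. It
enters only through the tripling step, so the cases $m\in\{1,2,4\}$ of Corollary C do
not depend on it. The table lists the outside inputs of each statement.

\begin{center}\small
\begin{tabular}{>{\raggedright\arraybackslash}p{5.4cm}>{\raggedright\arraybackslash}p{9cm}}
\toprule
Statement & Outside inputs\\
\midrule
Lemma~\ref{lem:nine}; Theorem A for $m=2$; Proposition~\ref{prop:doubling} & none\\
Theorem A for $m=3$ & Lemma~\ref{lem:ternary}; $\D(C_3^3)=7$\\
Theorem B(ii) & Lucas's theorem\\
Theorem B(i) & the coset property and the inverse theorem in rank two; the
Erd\H{o}s--Ginzburg--Ziv theorem\\
Theorem B(iii) & the inputs of Theorem B(i); the Alon--Dubiner bound; short zero sums
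over $C_n^2$\\
\bottomrule
\end{tabular}
\end{center}

\begin{thebibliography}{99}
\bibitem{AD} N.~Alon and M.~Dubiner, A lattice point problem and additive number
theory, \emph{Combinatorica} 15 (1995), 301--309.

\bibitem{BHS} G.~Bhowmik, I.~Halupczok and J.-C.~Schlage-Puchta, Inductive methods
and zero-sum free sequences, \emph{Integers} 9 (2009), 515--536.

\bibitem{BS} G.~Bhowmik and J.-C.~Schlage-Puchta, Davenport's constant for groups of
the form $\Z_3\oplus\Z_3\oplus\Z_{3d}$, in \emph{Additive Combinatorics}, CRM Proc.
Lecture Notes 43, Amer. Math. Soc., 2007, 307--326.

\bibitem{vEB} P.~van Emde Boas, \emph{A combinatorial problem on finite abelian groups
II}, Report ZW-1969-007, Mathematisch Centrum, Amsterdam, 1969.

\bibitem{vEBK} P.~van Emde Boas and D.~Kruyswijk, \emph{A combinatorial problem on
finite abelian groups III}, Report ZW-1969-008, Mathematisch Centrum, Amsterdam, 1969.

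\bibitem{EGZ} P.~Erd\H{o}s, A.~Ginzburg and A.~Ziv, Theorem in the additive number
theory, \emph{Bull. Res. Council Israel} 10F (1961), 41--43.

\bibitem{Gao} W.~Gao, On Davenport's constant of finite abelian groups with rank three,
\emph{Discrete Math.} 222 (2000), 111--124.

\bibitem{GGG} W.~Gao, A.~Geroldinger and D.~J.~Grynkiewicz, Inverse zero-sum problems
III, \emph{Acta Arith.} 141 (2010), 103--152.

\bibitem{GGWZ} W.~Gao, A.~Geroldinger, G.~Wang and X.~Zeng, A disproof of the van Emde
Boas--Kruyswijk conjecture on the Davenport constant, arXiv:2611.24775 (2026).

\bibitem{GGZ} A.~Geroldinger, D.~J.~Grynkiewicz and Q.~Zhong, \emph{Combinatorial
Factorization Theory}, Amer. Math. Soc., 2026.

\bibitem{GS} A.~Geroldinger and R.~Schneider, On Davenport's constant, \emph{J. Combin.
Theory Ser. A} 61 (1992), 147--152.

\bibitem{GWY} A.~Geroldinger, G.~Wang and W.~Yang, On a classical zero-sum invariant
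II: Disproof of a long-standing conjecture, arXiv:2609.17127 (2026).

\bibitem{GY} A.~Geroldinger and W.~Yang, On a classical zero-sum invariant,
arXiv:2608.19090 (2026).

\bibitem{Olson} J.~E.~Olson, A combinatorial problem on finite abelian groups I, II,
\emph{J. Number Theory} 1 (1969), 8--10 and 195--199.

\bibitem{PRT} C.~G.~Pop, G.~C.~Rad and G.~C.~\c{T}urca\c{s}, Integral zero-sum incidence
identities and Davenport constants in rank three, arXiv:2611.20197 (2026).

\bibitem{Reiher} C.~Reiher, \emph{A proof of the theorem according to which every prime
number possesses Property B}, Ph.D. thesis, Universit\"at Rostock, 2010.

\bibitem{Schmid10} W.~A.~Schmid, Inverse zero-sum problems II, \emph{Acta Arith.} 143
(2010), 333--343.

\bibitem{Schmid11} W.~A.~Schmid, The inverse problem associated to the Davenport constant
for $C_2\oplus C_2\oplus C_{2n}$, and applications to the arithmetical characterization
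of class groups, \emph{Electron. J. Combin.} 18 (2011), Paper 33.
\end{thebibliography}

\end{document}
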